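# How the residue of a periodic orbit measures microwave ionization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Chandre and Uzer related the ionization of hydrogen by a bichromatic microwave field to the residues of short periodic orbits. They used a fitted formula, and the rule that the ionization plateau begins at a period doubling. For the same classical Hamiltonian we prove an asymptotically exact relation at low frequency $\omega$. A resonant elliptic orbit lasting $r$ field cycles has residue $r^2\mathcal R(P)/\ln^2\omega$ to leading order, where $P$ is the ionization probability of atoms with the same action. The function $\mathcal R$ is elementary, has no adjustable constant, and is the same for all amplitudes and relative phases. We also prove that these orbits exist and reach period doubling, which happens where $P$ tends to 1.

---

A few periodic orbits often seem to govern a chaotic system, but it is rarely possible to say exactly what their stability measures. Hydrogen in a microwave field [1] is a good place to ask, because a second, phase-locked frequency provides a practical means of control [2]. Huang, Chandre and Uzer [3,4] followed Greene's residue [5] of short orbits as the relative phase varies. They found numerically that a period doubling marks the edge of the ionization plateau, and they reproduced ionization curves with an empirical formula containing two fitted constants. To our knowledge, neither the criterion nor any formula linking the two quantities has been derived. In this Letter we derive both in the low-frequency limit.

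That limit has been studied with approximate maps [6] and with the theory of separatrix crossing [7,8], which also yields stable periodic orbits [9]. We borrow from that theory the idea of matching an improved adiabatic invariant to a map near the separatrix. Its usual formulas assume that the separatrix area changes at a nonzero rate. At a crest of the field this rate vanishes, so a different calculation is needed.

In atomic units the Hamiltonian of Ref. [3] is

$$H=\frac{p^2}{2}-\frac1x-x\,g(\omega t),\qquad g(\tau)=-F_h\sin h\tau-F_l\sin(l\tau+\phi),\tag{1}$$

with $x>0$ and regularized collisions at $x=0$. We assume that $g$ has one highest crest per cycle. We shift it to $\tau=0$, and require $g_0=g(0)>0$ and $\kappa=-g''(0)>0$. An example is $h{:}l=3{:}1$ near $\phi=\pi/3$, but any smooth periodic waveform with this property is allowed. The amplitudes and the phase range over a compact set where it holds, and all estimates are uniform as $\omega\to0$.

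A pulse is obtained by multiplying $g$ by a smooth, compactly supported envelope. The envelope equals 1 on an interval with $N$ crests inside and none at its ends, and lies in $[0,1)$ elsewhere. Atoms start with action $I$ and uniformly distributed Kepler phase. Let $P(I)$ be the fraction that reach a fixed distance $x_{\rm ion}>2g_0^{-1/2}$ during the pulse. Such electrons have positive Kepler energy, so they have passed any cutoff in action of the kind used in Ref. [3].

A frozen field $g>0$ creates a saddle at $x=g^{-1/2}$. Its exponent is $\lambda(g)=\sqrt2\,g^{3/4}$, and its separatrix encloses the area $S(g)=\frac{8\sqrt2}{3}g^{-1/4}$. Put

$$L=\ln\frac1\omega,\quad \varepsilon=\frac{\ln L}{L},\quad \lambda=\lambda(g_0),\quad T_*=\frac{2L}{\lambda},\quad a=\frac{\omega^2\kappa S(g_0)}{4g_0}.$$

We measure actions near threshold by $\mu$, where

$$2\pi I=S(g_0)-aT_*^2\left(\mu+\tfrac1{24}\right),\tag{2}$$

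and write $\nu=\sqrt{-2\mu}$ when $\mu<0$. Let $T_c(\tau)$ be the period of the orbit of area $S(g_0)$ in the field frozen at $\tau$. Define

$$\Phi(\tau)=\frac1\omega\int_0^\tau\frac{d\tau'}{\min(T_c(\tau'),T_*)},\qquad \Theta=\Phi(2\pi),\tag{3}$$

where $\Theta$ is evaluated without the envelope.

A periodic orbit of (1) has *type* $(q,r)$ if it makes $q$ collisions in its period $2\pi r/\omega$, with $q$ and $r$ coprime. Its action $I$ is that of the frozen orbit through its first collision after $\tau=\pi$. Its residue is $R=(2-\operatorname{tr}M)/4$, where $M$ is the monodromy matrix. As in Ref. [3], period doubling means $R=1$. We call the orbit *admissible* if $|\mu|\le K$ and no flight between collisions lasts longer than $T_*+K$, where $K$ is a large fixed constant.

**Theorem.** *Fix $r\ge1$, $N\ge r$ and a small $\delta>0$, and let $\omega\to0$.*

*(i) Let an admissible orbit of type $(q,r)$ have action $I$ and residue $R$. If $P=P(I)$ lies in $[\delta,1-\delta]$, then*

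$$R=\frac{r^2}{\ln^2\omega}\,\big[\mathcal R(P)+o(1)\big],\tag{4}$$

$$\mathcal R(P)=\frac{\pi^2}{4}\,\frac{\tan u}{u}\,\big[u\tan u+\ln(2\cos u)\big],\qquad u=\frac{\pi P}{2}.\tag{5}$$

*(ii) Take any continuous path of parameters $(\omega,F_h,F_l,\phi)$ along which $\Theta$ goes from $q/r-\delta$ to $q/r+\delta$. It carries a connected family of admissible orbits of type $(q,r)$. The family contains an elliptic orbit with $P<\delta$ and an orbit with $R>1$, hence one with $R=1$. Every member with $R\ge1$ has $P=1-o(1)$.*

The bracket in (5) has derivative $u/\cos^2u$. So $\mathcal R$ increases from $\frac{\pi^2}{4}\ln2$ to infinity, the orbit in (i) is elliptic, and its residue determines $P$. Since $\Theta\to\infty$ as $\omega\to0$, sweeping the frequency gives a path as in (ii) for every large $q$.

We prove the theorem by computing $P$ and $R$ separately in terms of $\mu$. The first computation gives the following auxiliary result.

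**Proposition.** *For $|\mu|\le K$, $P(I)$ is, up to $O(\varepsilon^{1/2})$, the length of the union of the arcs $[j\Theta-\nu,\,j\Theta+\nu]$, $0\le j<N$, in $\mathbb R/\mathbb Z$. The arcs are taken to be empty if $\mu\ge0$.*

We begin with a single flight. Let $t_n$ be the collision times, and put $T_n=t_{n+1}-t_n$, $m_n=(t_n+t_{n+1})/2$ and $\tau_n=\omega m_n$. The action $G(t_n,t_{n+1})$ of a flight has partial derivatives $E_n$ and $-E_{n+1}$, where $E_n$ is the energy at collision $n$. Trajectories are therefore the stationary sequences of $\sum G$; see Ref. [10] for this twist-map description.

A frozen orbit with turning point $x_m$ has period

$$\sqrt2\int_0^1\big[(1-s)(s^{-1}x_m^{-3}-gx_m^{-1})\big]^{-1/2}ds .$$

Its derivative in $x_m$ is positive because $gx_m^2<1$. Thus the frozen area $A(T,g)$ increases with the period $T$, and $G$ is smooth in $(T,\tau,\omega)$ for flights of bounded duration. Reflecting time about the midpoint shows that $G$ is even in $\omega$. Also, $x_m$ increases with $g$ at fixed area, so frozen orbits of area $S(g_0)$ stay in $x\le g_0^{-1/2}$.

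Below, $c$ denotes various positive constants.

**Lemma 1.** *There is a smooth function $e(\tau,\omega)$ such that $\Lambda(T,\tau)=G+\int_{t_n}^{t_{n+1}}e(\omega t,\omega)\,dt$ has the following properties. For $\tau$ near a crest and large $T\le3L/\lambda$,*

$$\Lambda=\tfrac12\big[U(\tau-\tfrac{\omega T}2)+U(\tau+\tfrac{\omega T}2)\big]-W,\qquad W=e^{-\lambda(g(\tau))T+\beta(\tau)+\rho}.\tag{6}$$

*Here $\beta$ is smooth, $U=S(g(\tau))+O(\omega^2)$ and $\rho=O\big(T^c(\omega+e^{-\lambda(g(\tau))T})\big)$, together with any fixed number of derivatives. Both there and for bounded flights,*

$$\mathcal A:=\Lambda-T\Lambda_T=A(T,g(\tau))+O(\omega^2T^c).\tag{7}$$

*Proof.* Near the saddle there are analytic canonical coordinates $(X_u,X_s)$ in which the frozen Hamiltonian depends only on $Y=X_uX_s$ [11]. The slow time dependence adds a term of order $\omega$. A further canonical change removes its monomials $X_u^iX_s^j$ with $i\ne j$. This requires division only by $i-j$ and by the nonzero $Y$-derivative of the Hamiltonian. Iterating gives a Hamiltonian $\mathcal N(Y,\tau,\omega)$, with $\mathcal N_Y=\lambda(g(\tau))+O(|Y|+\omega)$, plus a remainder of any prescribed order in $\omega$.

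Our flights last $O(L)$ and have $|Y|\ge\omega^4$. By Gronwall's inequality, the effect of the remainder on $G$ and its derivatives is amplified only by a fixed power of $1/\omega$. We choose the order so that this effect is $O(\omega^{10})$, and absorb it into $\rho$.

The constants of motion $Y$ and $\chi=\ln|X_u|-\int_0^t\mathcal N_Y\,dt'$ are canonical coordinates on the set of trajectories. A trajectory leaving the nucleus at time $t$, with energy near that of the barrier, reaches the saddle region in bounded time. It can therefore be labelled by $(Y,t)$. Its initial energy is $E^+=\mathcal N+O(\omega)$, and $\chi=\ln|Y|-\Psi^+$. Both $E^+$ and $\Psi^+-\int_0^t\mathcal N_Y\,dt'$ are smooth in $(Y,\omega t,\omega)$.

The equality of area forms $dY\wedge d\chi=dt\wedge dE^+$ says that $\partial_YE^+=\partial_t\Psi^+$. Hence $E^+=\partial_t\Sigma^+$ and $\Psi^+=\partial_Y\Sigma^+$. Similarly, a trajectory arriving at the nucleus at time $t$ has energy $\partial_t\Sigma^-$ and $\chi=-\partial_Y\Sigma^-$. Here

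$$\Sigma^\pm(Y,t)=\int_0^t\mathcal N\,dt'+\sigma^\pm(Y,\omega t,\omega),$$

with $\sigma^\pm$ smooth.

Matching the two values of $\chi$ shows that a flight makes

$$\Sigma^+(Y,t_n)-\Sigma^-(Y,t_{n+1})+Y-Y\ln|Y|$$

stationary in $Y<0$. The stationary value has the same differential as $G$, and we absorb the additive constant into $\sigma^+$. Solving by iteration gives $-Y$ the exponential form in (6). The stationary value differs from the value at $Y=0$ by $Y+O(TY^2)$. This proves (6) with $W=-Y(1+O(TY))$ and

$$U=\sigma^+-\sigma^-,\qquad e=\mathcal N+\tfrac\omega2\,\partial_\tau(\sigma^++\sigma^-),$$

both evaluated at $Y=0$. We extend $e$ with a cutoff.

All $\omega$-derivatives grow at most polynomially in $T$. The integral of $e$ is $Te(\tau,\omega)+O(\omega^2T^3)$, and its first term drops out of $\mathcal A$. Since $G$ is even in $\omega$ and $G-TG_T=A$ at $\omega=0$, we obtain (7). Letting $T\to\infty$ in the Taylor coefficients of order $\omega^0$ and $\omega^1$ of (7) gives $U=S(g(\tau))+O(\omega^2)$. ∎

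Replacing $G$ by $\Lambda$ does not change the trajectories. We next follow them between crests. Let $d$ be the distance from $\tau$ to the nearest crest, capped at 1. The *outer zone* is $d\ge\omega L^B$, where $B$ is a large fixed exponent. The symbol $O^*$ allows extra powers of $L$ that do not depend on $B$. Define

$$J=\mathcal A+\frac{\omega^2}{12}\left[T^2\Lambda_{\tau\tau}-\frac{(\Lambda_\tau-T\Lambda_{T\tau})^2}{\Lambda_{TT}}\right].\tag{8}$$

Before the pulse, $J=2\pi I$. For a periodic orbit, $J=2\pi I+O(\omega^2)$ at the collision that defines $I$. Indeed, that collision has energy $-G_T+\omega G_\tau/2$ and slow time $\tau_n-\omega T_n/2$, and the two first-order corrections to the frozen area cancel.

Variations $\xi_n$ of the collision times obey

$$(\mathcal L\xi)_n:=b_n\xi_{n+1}+b_n'\xi_n+b_{n-1}\xi_{n-1}=0,$$

where $\mathcal L$ is the Hessian of $\sum\Lambda$ and $b_n=-\Lambda_{TT}+\omega^2\Lambda_{\tau\tau}/4$. We describe them by

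$$v_n=\frac{T_n+T_{n-1}}2,\qquad \psi_n=\frac{\xi_n}{v_n},\qquad w_n=-\frac{b_nv_nv_{n+1}}{aT_*^2}(\psi_{n+1}-\psi_n).$$

**Lemma 2.** *Suppose that initially $J=S(g_0)+O(\omega^2L^2)$. Across an outer zone, $J$ changes by $O^*(\omega^2L^{-B})$ and $\Phi(\omega t_n)-n$ changes by $O^*(L^{-B})$. The transfer matrix of $(\psi,w)$ is the identity up to $O^*(L^{-B})$.*

*Proof.* For $|T-T_c(\tau)|\le c$, Lemma 1 gives $TW\asymp d^2$ near a crest. Hence, throughout the outer zone,

$$\partial_T^i\partial_\tau^j\big(\Lambda-S(g_0)\big)=O^*(d^{2-j}),\qquad 1/\Lambda_{TT}=O^*(d^{-2}).\tag{9}$$

The equations of motion are

$$\Lambda_{T,n}-\Lambda_{T,n-1}=\tfrac\omega2(\Lambda_{\tau,n}+\Lambda_{\tau,n-1}),\qquad \tau_n-\tau_{n-1}=\tfrac\omega2(T_n+T_{n-1}).\tag{10}$$

Regard $\mathcal A$ as a function of $z=(\Lambda_T,\tau)$. Then (10) is the trapezoidal rule, with step $\omega$, for its Hamiltonian vector field $\dot z=(\Lambda_\tau,T)$. In the locally scaled variables $(\Lambda_T/d^2,\tau/d)$, the Hamiltonian $\mathcal A/d^2$ has $O^*(1)$ derivatives and the step is $\omega/d\le L^{-B}$. So each step is solvable by the implicit function theorem. Its increment is $\omega/d$ times a function with $O^*(1)$ derivatives.

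Equation (8) reads $J=\mathcal A+\omega^2\mathcal A''(\dot z,\dot z)/12$, the usual modified energy of this rule [12]. The increment of $z$ is orthogonal to $\nabla\mathcal A_n+\nabla\mathcal A_{n-1}$, so Taylor's formula gives

$$\mathcal A_n-\mathcal A_{n-1}=-\tfrac{\omega^3}{12}\mathcal A'''(\dot z,\dot z,\dot z)+O^*(\omega^4/d^2).$$

The derivative of $\mathcal A''(\dot z,\dot z)$ along the flow is $\mathcal A'''(\dot z,\dot z,\dot z)$. Thus $J_n-J_{n-1}=O^*(\omega^4/d^2)$. There are $O(1/\omega)$ flights per unit $\tau$, and summing proves the first claim.

It follows from (7) that $T_n=T_c(\tau_n)+O^*(\omega^2/d^2)$, which keeps the trajectory where (9) holds. Each flight advances $\Phi$ by $1+O^*(\omega^2/d^2)$, and summing proves the second claim.

The variation $\xi=v$ changes $(T_n,\tau_n)$ by their central differences. For a function $F(T,\tau)$, let $D_n[F]$ be the resulting first-order change of $F$, minus $(F_{n+1}-F_{n-1})/2$. Since (10) holds at every $n$,

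$$(\mathcal Lv)_n=D_{n-1}[\Lambda_T]-D_n[\Lambda_T]+\tfrac\omega2\big(D_{n-1}[\Lambda_\tau]+D_n[\Lambda_\tau]\big).$$

By Taylor's formula, $D_n[\Lambda_T]$ is $d^2(\omega/d)^3$ times a function of $z_n$ with $O^*(1)$ scaled derivatives. Likewise $D_n[\Lambda_\tau]=O^*(\omega^3/d^2)$. So $(\mathcal Lv)_n=O^*(\omega^4/d^2)$.

The variational equation is equivalent to

$$w_n-w_{n-1}=\frac{v_n(\mathcal Lv)_n}{aT_*^2}\,\psi_n,\qquad \psi_{n+1}-\psi_n=-\frac{aT_*^2}{b_nv_nv_{n+1}}\,w_n .$$

Both coefficients are $O^*(\omega^2/d^2)$, so their absolute values sum to $O^*(L^{-B})$. ∎

We fix $B$ so large that these errors are negligible, and turn to the *inner zone* $|t|\le L^B$, with time measured from the crest. Put $y_n=-\lambda Y_n/a$, which measures how far flight $n$ lies below the barrier. Equating the two expressions $\partial_t\Sigma^\pm$ for the energy at $t_n$, and using (6), gives

$$y_n-y_{n-1}=t_n,\qquad T_n=\lambda^{-1}\ln(y_*/y_n),\qquad y_*\asymp\omega^{-2}.\tag{11}$$

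We omit errors that are $O(\omega^{1/2})$, also after one differentiation. They are harmless because the zone has fewer than $L^B$ flights.

The first relation holds for either sign of $y_n$. If $y_n\le-c$, the electron crosses the barrier and reaches $x_{\rm ion}$. If $y_n\ge c$, it returns after the time $T_n=T_*+O(\ln L)$. If $|y_n|$ is small enough, it lingers for longer than $T_*+K$. In particular, admissible orbits have $y_n\ge c$. Let

$$f(y,y')=\tfrac12(y+y')\ln(y'/y)-(y'-y).$$

**Lemma 3.** *Let a trajectory enter the inner zone with $J$ equal to the right side of (2), with $\mu$ bounded. As long as its earlier flights have $y\ge c$, the quantity $\Phi(\omega t_n)-n$ changes by $O(\varepsilon)$. At collisions with $t_n=O(T_*)$,*

$$\frac{y_n}{T_*}=\mu+\frac12\Big(\frac{t_n}{T_*}+\frac12\Big)^2+O(\varepsilon),\qquad \Phi(\omega t_n)-\Phi(0)=\frac{t_n}{T_*}+O(\varepsilon).\tag{12}$$

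*Suppose it passes the whole zone, and let $t_1$ be the collision nearest the crest. Define $\theta$ and $\mu'$ by requiring that*

$$\eta_n=\mu'+\tfrac12s_n^2,\qquad s_n=n-\theta,$$

*equal $y_n/T_*$ for $n=0,1$. Then $\theta=\frac12-t_1/T_*$ and $\mu'=\mu+O(\varepsilon)$, and $J$ changes by*

$$\frac{aT_*}{\lambda}\big[\Gamma(\mu',\theta)+o(1)\big],\qquad \Gamma=\lim_{k\to\infty}\sum_{|n|\le k}f(\eta_{n-1},\eta_n).\tag{13}$$

*Proof.* Put $Q_n=\frac12t_nt_{n+1}-y_n(T_n+1/\lambda)$. Substitution in (11) gives

$$Q_n-Q_{n-1}=f(y_{n-1},y_n)/\lambda.\tag{14}$$

By (6), $\mathcal A=U(0)+aQ_n$, $\omega\Lambda_\tau=am_n$, $\omega^2\Lambda_{\tau\tau}=a$ and $\Lambda_{TT}=a(\frac14-\lambda y_n)$, while $\Lambda_{T\tau}$ is negligible. At the ends of the zone $m_n^2/y_n=2T_*+O(\ln L)$, so there

$$J=U(0)+a\Big[Q_n+\frac{T_n^2}{12}+\frac{T_*}{6\lambda}+O(\ln L)\Big].\tag{15}$$

On entry this gives

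$$Q_n=-T_*^2(\mu+\tfrac18)+O(L\ln L).\tag{16}$$

While $Q_n=O(T_*^2)$ and $|t_n|$ exceeds a large multiple of $T_*$, we have $y_n\asymp t_n^2/T_*$. Hence $f=O(|t_n|^3/y_n^2)=O(T_*^2/|t_n|)$, and these terms sum to $O(L\ln L)$. The remaining flights are bounded in number, and each has $f=O(L\ln L)$. By induction, (16) holds throughout. Using it for $Q_{n-1}$, together with $y_n=y_{n-1}+t_n$, gives the first part of (12).

For $t=O(T_*)$ we have $\min(T_c,T_*)=T_*+O(\ln L)$, which gives the second part. For larger $|t|$, the frozen value $y_c=y_*e^{-\lambda T_c}$ satisfies $y_c(T_c+1/\lambda)=t^2/2$. Comparison with (16) gives $T_n-T_c(\tau_n)=O(T_*^2/m_n^2)$. Also $d^2(1/T_c)/dt^2=O(T_*^{-2}t^{-2})$. Each such flight thus advances $\Phi$ by $1+O(T_*/m_n^2)$, and these errors sum to $O(1/L)$.

Finally, summing (11) outward from $n=0,1$ gives $y_n=T_*\eta_n(1+O(\varepsilon))$. For large $|n|$ it also gives $t_n=T_*(s_n-\frac12)(1+O(\varepsilon))$. The function $f$ is homogeneous of degree one, and $f(\eta_{n-1},\eta_n)=1/(3n)+O(n^{-2})$. The two ends of the zone have indices that are opposite up to a relative error $O(\varepsilon)$. Therefore $\sum f(y_{n-1},y_n)=T_*[\Gamma+O(\varepsilon\ln L)]$. The values of $T_n^2$ at the two ends differ by $o(1)$, so (14) and (15) give (13). ∎

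*Proof of the Proposition.* By Lemmas 2 and 3, $\Phi(\omega t_n)=\alpha+n+O(\varepsilon)$, with $\alpha$ uniform modulo 1. Each crest changes $\mu$ by $O(\varepsilon)$, since $\Gamma=O(\ln L)$. At the crest $\tau=2\pi j$, Eq. (12) becomes

$$y_n/T_*=\mu+\tfrac12\big(\alpha+n+\tfrac12-j\Theta\big)^2+O(\varepsilon).$$

Discard those $\alpha$ for which one of these main terms is smaller in modulus than a large multiple of $\varepsilon$. They have measure $O(\varepsilon^{1/2})$. Every other trajectory ionizes exactly when one of the main terms is negative, that is, when $\alpha+\frac12$ lies in one of the arcs. ∎

To find the periodic orbits we need $\Gamma$ explicitly. We drop the prime on $\mu$ and put

$$V(\mu,\theta)=\ln\big[2(\cos2\pi\nu-\cos2\pi\theta)\big],$$

with $\nu$ imaginary for $\mu>0$. The partial fraction expansion of the cotangent gives $\sum1/\eta_n=V_\mu$ and, summing symmetrically, $\sum s_n/\eta_n=-V_\theta$. Differentiating the two terms of $\Gamma$ that contain $\eta_n$ gives

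$$-\frac{\partial\Gamma}{\partial\eta_n}=\gamma_n:=\frac{s_n}{\eta_n}-\frac12\ln\frac{\eta_{n+1}}{\eta_{n-1}}=O(|n|^{-3}).$$

Hence $\Gamma_\mu=-\sum\gamma_n=V_\theta$ and $\Gamma_\theta=\sum\gamma_ns_n$.

The summand of $\Gamma$ is an odd function of $s_n-\frac12$ with total variation $O(\mu^{-1/2})$, so $\Gamma\to0$ as $\mu\to\infty$. Therefore

$$\Gamma=-\int_\mu^\infty V_\theta\,d\mu,\qquad \Gamma_\theta=V-2\mu V_\mu.\tag{17}$$

For $\mu>0$, the second formula follows from the first by integration by parts. Indeed, $V$ is harmonic in $(\sqrt{2\mu},\theta)$ and differs from $2\pi\sqrt{2\mu}$ by an exponentially small amount at infinity. It extends by analyticity to wherever all $\eta_n>0$.

These formulas are linear in $V$. The sum of $V$ over the $r$ phases $\theta+j/r$ is $V(r^2\mu,r\theta)$, by the product formula for the cosine. By (17), the corresponding sum $\Gamma^{(r)}$ has the sign opposite to that of $\sin2\pi r\theta$.

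We also need the linearization of (11). Let $\zeta_n$ be the variation of $y_n$, and put $k_n=1/(\lambda y_n)$. Then $\zeta_n-\zeta_{n-1}=\xi_n$ and $\xi_{n+1}-\xi_n=-k_n\zeta_n$. Define $Z_n=v_n\zeta_n-m_n\xi_n$ and

$$\tilde\gamma_n=\lambda(v_{n+1}-v_n+k_nm_n)=\frac{m_n}{y_n}-\operatorname{artanh}\frac{m_n}{y_n+T_n/2}.$$

Since $v_n=m_n-m_{n-1}$, direct substitution gives

$$\psi_{n+1}-\psi_n=-\frac{k_nZ_n/v_n+\tilde\gamma_n\psi_n/\lambda}{v_{n+1}},\qquad Z_{n+1}-Z_n=\frac{\tilde\gamma_n}{\lambda}\Big(\frac{Z_n}{v_n}+m_n\psi_n\Big).$$

Here $\tilde\gamma_n=O(|n|^{-3})$ for large $|n|$. As $b_n=a/k_n$, the first equation shows that $w_n=Z_n/T_*^2+O^*(L^{-B})\psi_n$ at the ends of the zone. We may thus use $Z_n/T_*^2$ in place of $w_n$. Because $\lambda T_*=2L$, flight $n$ acts on $(\psi,Z/T_*^2)$, to leading order, by

$$\mathbb 1+\frac1{2L}\begin{pmatrix}-\gamma_n&-1/\eta_n\\ \gamma_ns_n&\gamma_n\end{pmatrix}.\tag{18}$$

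The exact entries have the same summable bound, $O(L^{-1}n^{-2})$.

*Proof of the Theorem, part (i).* Consider an admissible orbit with $\nu$ bounded away from zero. Lemmas 2 and 3 give $\Theta=q/r+O(\varepsilon)$. Since $N\ge r$, the arcs of the Proposition are centred, in the limit, on all multiples of $1/r$. So

$$P=\min(1,2r\nu)+o(1).\tag{19}$$

At the $r$ crests of one period, the orbit has parameters $(\mu,\theta+j/r)+O(\varepsilon)$, for some $\theta\in[0,1/r]$. As $J$ is periodic, the $r$ values of $\Gamma$ sum to $o(1)$.

Pass to a subsequence on which $\mu$, $\theta$ and the field parameters converge. Positivity of the $\eta_n$ forces $\nu\le\theta\le1/r-\nu$ in the limit. Summation by parts shows that

$$\Gamma=-\sum_{\eta_n\to0}s_n\ln\eta_n+O(1).\tag{20}$$

There are three cases.

- If exactly one $\eta_n$ in the period tends to zero, then $|s_n|\to\nu>0$ and the sum of the $\Gamma$'s diverges. This is impossible.
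- If two tend to zero, then $\theta=\nu=1/(2r)$.
- If none does, then $\Gamma^{(r)}=0$ in the limit, so $\theta=1/(2r)$.

Thus $\theta\to1/(2r)$ in every case.

When $P\le1-\delta$, Eq. (19) puts us in the last case. We multiply the matrices (18) over all $r$ crests, using dominated convergence and Lemma 2. This gives

$$M=\mathbb 1+\frac1{2L}\left[\begin{pmatrix}V_\theta&-V_\mu\\ V-2\mu V_\mu&-V_\theta\end{pmatrix}+o(1)\right],$$

where $V$ now stands for the function $V(r^2\mu,r\theta)$. Since $\det M=1$ exactly, $4R=\det(M-\mathbb 1)$. Hence

$$16L^2R=V_\mu(V-2\mu V_\mu)-V_\theta^2+o(1).$$

At $\theta=1/(2r)$, with $u=\pi r\nu$, we have

$$V=2\ln(2\cos u),\qquad V_\theta=0,\qquad V_\mu=2\pi^2r^2\,\frac{\tan u}{u},\qquad -2\mu V_\mu=2u\tan u .$$

By (19), $u=\pi P/2+o(1)$. This proves (4) and (5).

*Part (ii).* Fix $\nu_0=\delta/(8r)$ and $\mu_0=-\nu_0^2/2$. Restrict to a subpath on which $\Theta-q/r$ runs from $-\delta'$ to $\delta'$ without leaving that interval, where $\delta'$ is small and fixed.

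Take a point of this subpath, a number $\theta$ between $1/(4r)$ and $3/(4r)$, and $\mu\in(-1,\mu_0]$. Launch a flight with $J$ given by (2) and with midpoint $\tau_0$ given by

$$\Phi(\tau_0)=-\lfloor q/(2r)\rfloor-\theta .$$

This midpoint is far from the crests. The first crest is met with parameters $(\mu,\theta)+O(\varepsilon)$.

Let $\mathcal U$ be the set of such data, with the path point and $\theta$ interior, for which the next $q$ flights are all shorter than $T_*+K$. On its closure define the continuous map

$$\mathcal F=\big(\Phi(\tau_q)-\Phi(\tau_0+2\pi r),\ J_q-J_0\big).$$

Far from the crests $J$ increases with $T$, so the zeros of $\mathcal F$ are periodic orbits of type $(q,r)$.

For small $\delta'$, the slice $\mu=\mu_0$ of $\mathcal U$ is a full rectangle. The first component of $\mathcal F$ is $q-r\Theta+O(\varepsilon)$, which has opposite signs at the two ends of the subpath. The second is $(aT_*/\lambda)[\Gamma^{(r)}+O(\delta')+o(1)]$, which has opposite signs at the two ends of the $\theta$ interval. So $\mathcal F$ has nonzero degree on this slice. By the Leray–Schauder continuation principle [13], a connected set of zeros joins the slice to the boundary of $\mathcal U$ relative to $\mu\le\mu_0$.

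On the slice, $P=\delta/4+o(1)$, and the orbits are elliptic by part (i). Every zero has $\Theta=q/r+o(1)$, $\theta=1/(2r)+o(1)$ and $\mu\ge-1/8-o(1)$. So the connected set can meet the boundary only at an orbit with a flight of duration $T_*+K$.

That flight has $y\asymp e^{-\lambda K}$, so we are in the second case above. Call the two small values $\eta$ and $\eta'$, and the corresponding offsets $s<0<s'$. They satisfy

$$-s,\ s'=\frac1{2r}+O(\eta+\eta'+\varepsilon).$$

By (20), $s\ln\eta+s'\ln\eta'=O(1)$. This gives first $\ln\eta/\ln\eta'\to1$, and then $\eta\asymp\eta'$, with constants independent of $K$. Both flights therefore have coefficients $k,k'\asymp e^{\lambda K}$.

Their matrices are $\mathbb 1+k\,\mathsf N(s)+o(1)$ and $\mathbb 1+k'\mathsf N(s')+o(1)$, where

$$\mathsf N(s)=\begin{pmatrix}-s&-1\\ s^2&s\end{pmatrix}.$$

All other flights together contribute $\mathbb 1+o(1)$. Since $\operatorname{tr}[\mathsf N(s)\mathsf N(s')]=-(s-s')^2$, we find

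$$R=\frac{kk'}{4r^2}+o(1),$$

which exceeds 1 for large $K$. By continuity, $R=1$ somewhere on the family. Finally, $P\ge\delta/4-o(1)$ on the whole family, so part (i) shows that $R\ge1$ forces $P\to1$. ∎

The theorem also locates the bifurcation surface, which Refs. [3,4] obtained numerically. Let $g_c=2^{10}/(3\pi I)^4$ be the static threshold for the action of the orbit. Eliminating $\mu$ between (2) and (19) gives, along the family,

$$g_0(F_h,F_l,\phi)=g_c+\frac{\kappa(F_h,F_l,\phi)\,\omega^2\ln^2\omega}{g_c^{3/2}}\left[\frac{P^2}{4r^2}-\frac1{12}+o(1)\right].\tag{21}$$

Period doubling occurs at $P=1$ in this formula. At comparable action, orbits of longer period thus bifurcate at lower fields, and they govern pulses with at least $r$ crests. This agrees qualitatively with the role found for two-cycle orbits in Ref. [4].

These results have definite limits. They concern the classical one-dimensional atom, and convergence is logarithmic in $\omega$. We therefore claim no numerical accuracy at the experimental scaled frequency $\omega I^3\approx0.12$ considered in Ref. [3]. Equation (4) also compares an orbit only with atoms of the same action. If $\Theta$ stays away from all fractions with denominator at most $N$, there is no admissible orbit with $r\le N$, and $P$ must be taken from the Proposition.

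At resonance the control rule is simple: the residue of one periodic orbit gives the ionization probability through (4), and its period doubling signals that ionization has saturated.

---

[1] P. M. Koch and K. A. H. van Leeuwen, Phys. Rep. **255**, 289 (1995).

[2] L. Sirko and P. M. Koch, Phys. Rev. Lett. **89**, 274101 (2002).

[3] S. Huang, C. Chandre and T. Uzer, *How periodic orbit bifurcations drive multiphoton ionization*, arXiv:nlin/0612056.

[4] S. Huang, C. Chandre and T. Uzer, *Periodic orbit bifurcations as an ionization mechanism: The bichromatically driven hydrogen atom*, arXiv:0708.1292.

[5] J. M. Greene, J. Math. Phys. **20**, 1183 (1979).

[6] B. Kaulakys and G. Vilutis, arXiv:chao-dyn/9503011 and arXiv:chao-dyn/9904022.

[7] J. R. Cary, D. F. Escande and J. L. Tennyson, Phys. Rev. A **34**, 4256 (1986).

[8] A. I. Neishtadt, Sov. J. Plasma Phys. **12**, 568 (1986); arXiv:1705.04347.

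[9] A. I. Neishtadt, V. V. Sidorenko and D. V. Treschev, Chaos **7**, 2 (1997); A. Neishtadt, C. Simó, D. Treschev and A. Vasiliev, arXiv:math/0611468.

[10] R. Ortega, Port. Math. **68**, 149 (2011).

[11] J. Moser, Commun. Pure Appl. Math. **9**, 673 (1956).

[12] E. Hairer, C. Lubich and G. Wanner, *Geometric Numerical Integration*, 2nd ed. (Springer, 2006), Chap. IX.

[13] J. Leray and J. Schauder, Ann. Sci. École Norm. Sup. **51**, 45 (1934).
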